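# EXACT REDUCTION TO A SINGLE CHAIN FOR CHARGE DENSITY WAVES IN A MAGNETIC FIELD

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The mean-field free energy of a quasi-one-dimensional charge density wave (CDW) is studied with both Pauli and orbital coupling to a magnetic field, at any temperature and without an ansatz for the order parameter. For pure electron-phonon coupling we show that every configuration of $N$ coupled chains of length $L$ has the same free energy as some configuration of one isolated chain of length $NL$. At perfect nesting the absolute minimum of the free energy is therefore exactly that of a single chain. The whole $(T,H)$ phase diagram is independent of the interchain hopping and of the field direction, and no transverse, oblique or multi-harmonic modulation lowers the free energy. Imperfect nesting can only raise it, which bounds all field-induced CDW phases. For a finite ratio $\nu$ of spin and charge couplings the reduction holds up to an error linear in the coupling constant, and for $0<\nu\le1$ no transverse mode becomes unstable before a longitudinal one. For $\nu<0$ a Ginzburg-Landau expansion shows that the reduction fails in a narrow window, and that part of the known transition line is of first order.

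## 1 Introduction

A magnetic field acts on a quasi-one-dimensional CDW in two ways. The Pauli term separates the nesting vectors of the two spin directions on the scale $q_P=\mu_BH/v_F$. The orbital term modulates the interchain hopping with the wave number $q_o=ebH\cos\theta$, where $b$ is the interchain distance and $\theta$ the angle between the field and the normal to the conducting plane. The Pauli term also mixes the CDW with the spin density wave (SDW) polarized along the field. The problem thus contains two ratios, $\eta=q_o/q_P$ and $\nu=U_s/U$, where $U>0$ and $U_s$ are the CDW and SDW couplings.

Zanchi, Bjeliš and Montambaux [1] treated both effects in the random phase approximation (RPA), extending the calculation of the Pauli suppression of $T_c$ [2]. They found that the low-field state $CDW_0$ gives way to a state whose wave vector is shifted either along the chains ($CDW_x$) or across them ($CDW_y$). Their diagram describes the first instability of the metal.

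The RPA was later applied to magic angles, field-induced CDW phases and high-field superlattices [3–5]. Below $T_c$, the single chain has self-consistent soliton-lattice solutions [6,7]. Grigoriev and Lyubshin [8] analysed the ordered state of the quasi-one-dimensional model, but omitted the orbital effect and kept only longitudinal modulations. They supported the latter restriction by a numerical scan of the instability line. These works do not decide whether a transverse or two-dimensional pattern of finite amplitude has a lower free energy inside the ordered region, or whether such a pattern precedes the RPA instability through a first-order transition.

The aim of the present work is to compare all configurations at once, for any temperature, hopping and field direction. We combine the phase transformation of Gor'kov and Lebed [9] with inverse scattering theory. For a single channel, Korotyaev and Mokeev [13] classified isospectral potentials by factorizing an entire function. The new step is to apply this factorization to the determinant of $N$ coupled channels, which turns them into one longer channel.

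In Sec. 2 we express the free energy through this determinant and construct the equivalent chain. In Sec. 3 we deduce the phase diagram, first for $\nu=0$, then for finite $\nu$, and finally for imperfect nesting. Sec. 4 contains the conclusions.

## 2 Model

We use the model of Ref. [1], with $\hbar=v_F=k_B=1$, $\mu=\mu_BH\geq0$ and $T>0$. As in the CDW analysis of that paper, only the CDW and the SDW component along the field are retained. Electrons of spin $\sigma=\pm$ have the mean-field Hamiltonian $D[\Delta_\sigma]-\sigma\mu$, with

$$
D[\Delta]=\begin{pmatrix}-i\partial_x+\mathcal T_+(x)&\Delta(x)\\ \Delta^\dagger(x)& i\partial_x+\mathcal T_-(x)\end{pmatrix}. \tag{1}
$$

The blocks refer to right and left movers and are $N\times N$ matrices in the chain index. The matrix $\Delta_\sigma=\Delta_c+\sigma\Delta_s$ is diagonal. Its entries are the envelopes of the density wave on the individual chains, relative to the wave vector $(2k_F,\pi/b)$. They are arbitrary square-integrable functions on $0\le x\le L$ and vanish outside this interval.

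In Ref. [1] the interchain terms are

$$
\mathcal T_\pm=\pm2t_b\sin(k_yb-q_ox)+2t_b'\cos2(k_yb-q_ox). \tag{2}
$$

We allow any bounded Hermitian $\mathcal T_\pm(x)$, and call the nesting perfect if $\mathcal T_-=-\mathcal T_+$. This covers $t_b'=0$ in eq. (2). It also covers nearest-neighbor hopping on any bipartite array of chains, in a field of any direction.

Measured from the metal, the free energy is

$$
F=\sum_\sigma\Omega_\sigma[\Delta_\sigma]+\frac{\|\Delta_c\|^2}{U}+\frac{\|\Delta_s\|^2}{\nu U},\qquad \|\Delta\|^2=\int dx\,{\rm tr}\,\Delta^\dagger\Delta, \tag{3}
$$

$$
\Omega_\sigma[\Delta]=-2T\sum_{0<\omega_n<E_F}\ln\left|\det\frac{D[\Delta]-\sigma\mu-i\omega_n}{D[0]-\sigma\mu-i\omega_n}\right| , \tag{4}
$$

where $\omega_n=(2n+1)\pi T$ and the determinant is defined by its expansion in closed loops. For $0<\nu\le1$ one minimizes over both fields. For $\nu=0$, the pure electron-phonon case, $\Delta_s=0$. For $\nu<0$ one first maximizes over $\Delta_s$. The quadratic part of eq. (3) reproduces the RPA of Ref. [1]. As there, $E_F$ exceeds all other energies and enters only through $T_c^0=1.13E_Fe^{-1/\lambda}$, with $\lambda=U/\pi v_F$.

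Let us first remove the hopping, following Ref. [9]. Define unitary matrices by $\partial_xS_\pm=\mp i\mathcal T_\pm S_\pm$ and $S_\pm(0)=1$. Conjugation of eq. (1) by ${\rm diag}(S_+,S_-)$ eliminates $\mathcal T_\pm$ and replaces $\Delta$ by the full matrix

$$
\Phi(x)=S_+^\dagger(x)\Delta(x)S_-(x),\qquad\|\Phi\|=\|\Delta\| . \tag{5}
$$

From now on $D$ denotes the transformed operator. For perfect nesting $S_+=S_-$, so that $\Phi=\Delta$ whenever all chains carry the same envelope.

Writing a matrix solution of $D\psi=z\psi$ as $\psi=e^{-izx}(p,r)^T$, we get

$$
p'=2izp-i\Phi r,\qquad r'=i\Phi^\dagger p,\qquad p(0)=0,\quad r(0)=1 . \tag{6}
$$

By the Jost-Pais formula [10], the determinant in eq. (4) equals $a(\sigma\mu+i\omega_n)$, where $a(z)=\det r(L,z)$. We need three properties of this function.

First, eq. (6) gives $(r^\dagger r-p^\dagger p)'=4\,{\rm Im}z\;p^\dagger p$. Hence $r^\dagger r\ge1$ and

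$$
|a(z)|\ge1\qquad\text{for }{\rm Im}\,z\ge0 . \tag{7}
$$

Second, iteration of eq. (6) gives

$$
r(L,z)=1+\sum_{n\ge1}\int\Phi^\dagger(x_1)\Phi(y_1)\cdots\Phi^\dagger(x_n)\Phi(y_n)\,e^{2izs}\,d^nx\,d^ny, \tag{8}
$$

where $L>x_1>y_1>\dots>x_n>y_n>0$ and $s=\sum_j(x_j-y_j)$. The ordering implies $0\le s\le L$. Take $s$ as a variable in place of $y_1$, and apply the Schwarz inequality to the $x_1$ integral. The coefficient of $e^{2izs}$ in the $n$-th term is then at most $\|\Phi\|^2\left(\int|\Phi|dx\right)^{2n-2}/(2n-2)!$, which is summable. Each entry of $r-1$ is thus the Fourier transform of a bounded function on $[0,L]$. The determinant consists of products of at most $N$ such transforms, and the supports add under convolution. Therefore

$$
a(z)=1+\int_0^{NL}A(s)\,e^{2izs}ds,\qquad A\ \text{bounded}. \tag{9}
$$

Third, by eqs. (7) and (9), $\ln|a|$ is bounded and harmonic in the upper half-plane and continuous up to the real axis. It is therefore the Poisson integral of $\Gamma(E)=\ln|a(E)|\ge0$,

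$$
\ln|a(E'+i\omega)|=\frac1\pi\int\frac{\omega\,\Gamma(E)\,dE}{(E-E')^2+\omega^2}. \tag{10}
$$

At $z=i\omega$ with $\omega\to\infty$, the trace of the term $n=1$ in eq. (8) is asymptotic to $\|\Phi\|^2/2\omega$. The other terms are $O(\omega^{-2})$. Comparison with eq. (10) gives the matrix form of the standard trace identity [11],

$$
\|\Phi\|^2=\frac2\pi\int\Gamma(E)\,dE . \tag{11}
$$

We now insert eqs. (10) and (11) into $F_\sigma=\Omega_\sigma+\|\Phi\|^2/2U$, and use $1/\lambda=\ln(T/T_c^0)+2\pi T\sum_{0<\omega_n<E_F}1/\omega_n$. The cutoff drops out, leaving

$$
F_\sigma[\Phi]=\frac1{\pi^2}\int\left[\ln\frac T{T_c^0}+\varphi\!\left(\frac{E-\sigma\mu}{2\pi T}\right)\right]\Gamma(E)\,dE, \tag{12}
$$

where $\varphi(s)={\rm Re}\,\Psi(\frac12+is)-\Psi(\frac12)\ge0$ and $\Psi$ is the digamma function. For $\nu>0$, eq. (3) becomes

$$
F=F_+[\Phi_+]+F_-[\Phi_-]+\frac\xi\pi\|\Delta_s\|^2,\qquad\xi=\frac{1-\nu}{\nu\lambda}. \tag{13}
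$$

For $\nu=0$ both spins see the same $\Phi$, and $F$ reduces to

$$
\mathcal F[\Phi]=F_+[\Phi]+F_-[\Phi]=\frac2{\pi^2}\int\alpha(E)\,\Gamma(E)\,dE, \tag{14}
$$

$$
\alpha(E)=\ln\frac T{T_c^0}+\frac12\sum_\sigma\varphi\!\left(\frac{E-\sigma\mu}{2\pi T}\right).
$$

Up to a positive factor, $\alpha(E)$ is the inverse RPA susceptibility of one chain at $q_x=2E$. Eq. (14), however, holds for any amplitude.

To construct the equivalent chain we use two known theorems.

(A) An entire function of exponential type at most $2\tau$, bounded and nonnegative on the real axis, equals $|g|^2$ there, with $g$ entire of type at most $\tau$ [12].

(B) For every $\hat g\in L^2(0,\ell)$ there is a scalar potential in $L^2(0,\ell)$ for which $|a(E)|^2=1+\left|\int_0^\ell\hat g(s)e^{2iEs}ds\right|^2$ at all real $E$. This is the existence part of the bijection between potentials and off-diagonal transition coefficients in Ref. [13]. The bijection is stated for supports spanning the interval, and shorter supports follow by translation.

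Take any $N\times N$ potential $\Phi$ and consider $P(z)=a(z)\overline{a(\bar z)}-1$. By eq. (9), $P$ is entire, of type at most $2NL$, and bounded on the real axis. By eq. (7) it is nonnegative there. It is also integrable, because $P=e^{2\Gamma}-1$ with $\Gamma$ bounded and integrable.

Theorem (A) then gives $P=|g|^2$, with $g$ square integrable and of type at most $NL$. By the Paley-Wiener theorem, $e^{iNLz}g(z)=\int_0^{NL}\hat g(s)e^{2izs}ds$ for some $\hat g\in L^2(0,NL)$. Theorem (B) with $\ell=NL$ provides a scalar potential $\tilde\Delta$ with the same $|a(E)|$, and so with the same $\Gamma(E)$. Eqs. (11) and (12) now give the central result.

**For every configuration of $N$ chains of length $L$, with any hopping and orbital field, there is a configuration $\tilde\Delta$ of one isolated chain of length $NL$ such that**

$$
\|\tilde\Delta\|=\|\Delta\|,\qquad F_\sigma[\tilde\Delta]=F_\sigma[\Phi]\quad\text{for all }T,\ \mu,\ \sigma . \tag{15}
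$$

## 3 Discussion

*Pure electron-phonon coupling.* Let $\nu=0$ and let the nesting be perfect. Denote by $\mathcal F_N(L)$ the infimum of the free energy over all configurations of $N$ chains. Eq. (15) bounds it from below, and placing the same envelope on every chain bounds it from above:

$$
\mathcal F_1(NL)\le\mathcal F_N(L)\le N\mathcal F_1(L). \tag{16}
$$

It remains to show that both sides have the same thermodynamic limit. Join two scalar configurations end to end, multiplying the second by $e^{i\vartheta}$. By eq. (6) the joined chain has $a=a_1a_2+e^{-i\vartheta}c_2p_1$. Here $p_1$ is the final value of $p$ in the first piece, and $(c_2,a_2)$ is the lower row of the transfer matrix of the second.

For real $E$ the quantity $|r|^2-|p|^2$ is conserved, so that $|p_1|<|a_1|$ and $|c_2|<|a_2|$. The average of $\ln|a|$ over $\vartheta$ is therefore $\ln|a_1|+\ln|a_2|$. By eq. (14), some phase $\vartheta$ gives a free energy not larger than the sum of the two. Thus $\mathcal F_1(\ell)$ is subadditive, and

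$$
f_1=\lim_{\ell\to\infty}\mathcal F_1(\ell)/\ell=\inf_\ell\mathcal F_1(\ell)/\ell
$$

exists.

The limit is finite. Indeed, $\alpha(E)\ge1$ outside a bounded interval, while eq. (6) gives $\Gamma\le\int|\tilde\Delta|dx\le\sqrt\ell\,\|\tilde\Delta\|$. Hence

$$
\mathcal F[\tilde\Delta]\ge\|\tilde\Delta\|^2/\pi-C\sqrt\ell\,\|\tilde\Delta\|\ge-\pi C^2\ell/4, \tag{17}
$$

with $C$ depending only on $T$, $\mu$ and $T_c^0$.

Dividing eq. (16) by $NL$, we obtain the equilibrium free energy per chain and per unit length,

$$
\boxed{\,f(T,H,\theta,t_b)=f_1(T,H)\,} \tag{18}
$$

for every $N$, every temperature and every field. All thermodynamic quantities and phase boundaries are those of one chain. Neither $CDW_y$, nor tilted soliton walls, nor any periodic or aperiodic pattern of several wave vectors lowers the free energy.

The functional $\mathcal F$ of one chain is the one studied in Refs. [6,7]. The solutions found there are the uniform $CDW_0$ and a soliton lattice, which appears at $\mu=2\Delta_0/\pi$ at $T=0$, with $\Delta_0$ the zero-field gap. We do not rederive them, and eq. (18) does not depend on which configuration minimizes $\mathcal F$.

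The reduction is equally exact at the other end of the CDW range, $\nu=1$. There $\xi=0$, the two spins decouple in eq. (13), and the argument applies to each $F_\sigma$ separately.

*Transverse modes for $0\le\nu\le1$.* For intermediate $\nu$ the last term of eq. (13) is not determined by $\Gamma$, so eq. (15) does not suffice. Two exact statements still hold.

Consider first a state with a single transverse wave number, $\Delta_\sigma(x)e^{iq_yy}$, with arbitrary amplitude and $x$ dependence. The matrices $S_\pm$ that follow from eq. (2) are diagonal in $k_y$. The problem therefore splits into $N$ scalar problems with potentials $e^{i\chi_{k_y}(x)}\Delta_\sigma(x)$, where the real phase $\chi_{k_y}$ is common to both spins. The free energy is a sum of $N$ single-chain free energies with the same $\nu$. It cannot lie below $N$ times the single-chain minimum.

Next let all chains carry the same stationary configuration $\Delta_\sigma(x)$, for instance a soliton lattice, and let the nesting be perfect. Add an arbitrary perturbation $\delta\Delta_\sigma$. In a basis of Hermitian matrices with ${\rm tr}\,\tau_j\tau_k=\delta_{jk}$, write $S_+^\dagger\delta\Delta_\sigma S_+=\sum_ju_{\sigma j}(x)\tau_j$ with complex functions $u_{\sigma j}$.

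The unperturbed Green function is proportional to the unit matrix in the chain index. The first variation is therefore a multiple of that of one chain, and vanishes. In the second variation, both the electron loop and the norms in eq. (3) produce the factor ${\rm tr}\,\tau_j\tau_k$. Hence

$$
\delta^2F=\sum_{j=1}^{N^2}\delta^2F_{\rm chain}[u_{+j},u_{-j}] . \tag{19}
$$

For $0\le\nu\le1$, local stability of the chain means $\delta^2F_{\rm chain}\ge0$, and eq. (19) then gives $\delta^2F\ge0$. No transverse mode becomes unstable before a longitudinal one, at any $T$, $t_b$ or $\eta$. For $\nu<0$ the equilibrium is a saddle in $(\Delta_c,\Delta_s)$, and this conclusion does not follow.

*The absolute minimum at finite $\nu$.* We now show that eq. (18) holds at weak coupling for every $\nu<1$. Let $K=(F_+-F_-)/2$. Its variation is

$$
\delta K=\tfrac12{\rm Tr}\,[w(D)\,\delta D]={\rm Re}\int dx\,{\rm tr}\,m^\dagger\delta\Phi . \tag{20}
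$$

Here $w(E)=n_F(E-\mu)-n_F(E+\mu)$, and $m(x)$ is the off-diagonal block of the local kernel $W(x)=w(D)(x,x)$. Physically, $m$ is the SDW induced by the CDW. We need a bound on it that is valid for every configuration.

Put $\kappa=\mu+2T$ and write

$$
w(E)=\frac{\tanh(\mu/2T)}{1+\sinh^2(E/2T)/\cosh^2(\mu/2T)} .
$$

For $|E|\ge\kappa$, convexity gives $\sinh(|E|/2T)\ge(|E|/\kappa)\cosh(\mu/2T)$. For $|E|\le\kappa$ we use $w\le1$. In both cases $0\le w\le2\kappa^2/(E^2+\kappa^2)$.

Next write $D=-i\rho_3(\partial_x-B)$, where $\rho_3$ distinguishes right and left movers. The matrix $B$ is Hermitian and $\|B\|^2=2\|\Phi\|^2$. Let $Y(x)$ solve

$$
Y'=1-\kappa^2Y^2+BY+YB,\qquad Y=1/\kappa\ \text{ for }x\le0 . \tag{21}
$$

This is the Riccati equation of a positive quadratic form, and its solution stays finite and positive definite [14]. Direct differentiation gives

$$
|\psi'-B\psi|^2+\kappa^2|\psi|^2=(\psi^\dagger Y^{-1}\psi)'+|\psi'-B\psi-Y^{-1}\psi|^2 .
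$$

Integration from $-\infty$ to $x$ shows that $\langle\psi,(D^2+\kappa^2)\psi\rangle\ge\psi^\dagger(x)Y^{-1}(x)\psi(x)$ for every $\psi$. This is equivalent to $(D^2+\kappa^2)^{-1}(x,x)\le Y(x)$. Therefore $0\le W\le2\kappa^2Y$.

The trace of eq. (21), integrated over $[0,L]$, gives

$$
\kappa^2\|Y\|^2\le2N(L+1/\kappa)+2\|B\|\,\|Y\| .
$$

Since $2\|B\|\|Y\|\le\kappa^2\|Y\|^2/2+2\|B\|^2/\kappa^2$ and $\|m\|^2\le\|W\|^2/2$, we find, with all norms taken on $[0,L]$,

$$
\|m\|^2\le8\kappa^2N(L+1/\kappa)+16\|\Phi\|^2 . \tag{22}
$$

For $0<\nu<1$, rewrite eq. (13) as

$$
F=\tfrac12\mathcal F[\Phi_+]+\tfrac12\mathcal F[\Phi_-]+K[\Phi_+]-K[\Phi_-]+\frac\xi\pi\|\Delta_s\|^2 .
$$

Integrate eq. (20) along the segment from $\Phi_-$ to $\Phi_+$, whose length is $2\|\Delta_s\|$. If $M$ is the largest value of $\|m\|$ on this segment, the last three terms add up to at least $-\pi M^2/\xi$.

On the segment $\|\Phi\|^2\le\|\Phi_+\|^2+\|\Phi_-\|^2$. These norms enter through eq. (22) and can be absorbed into $T_c^0$, because $\mathcal F$ contains the term $\pi^{-1}\ln(T/T_c^0)\|\Phi\|^2$. Eq. (15) gives $\mathcal F[\Phi]\ge NLf_1$ for every matrix $\Phi$. Displaying only the dependence of $f_1$ on $T_c^0$, we obtain for $L\to\infty$

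$$
f_1\!\left(T_c^0e^{32\pi^2/\xi}\right)-\frac{8\pi\kappa^2}{\xi}\le f\le f_1(T_c^0),\qquad0<\nu<1 . \tag{23}
$$

The upper bound comes from identical chains with $\Delta_s=0$.

For $\nu<0$, the choice $\Delta_s=0$ bounds the maximum over $\Delta_s$ from below. The electronic free energy is concave in the potential, so it lies below its tangent. By eq. (20), the term of this tangent linear in $\Delta_s$ is at most $2\|m\|\|\Delta_s\|$. Hence

$$
\mathcal F[\Phi_c]\le\max_{\Delta_s}F\le\mathcal F[\Phi_c]+|U_s|\,\|m\|^2 , \tag{24}
$$

where neither bound contains the cutoff. Together with eq. (22) this gives

$$
f_1(T_c^0)\le f\le f_1\!\left(T_c^0e^{-16\pi^2|\nu|\lambda}\right)+8\pi\kappa^2|\nu|\lambda,\qquad\nu<0 . \tag{25}
$$

The function $f_1$ is finite, and it is concave in $\ln T_c^0$ as an infimum of linear functions. It is therefore locally Lipschitz. At fixed $T$, $H$, $T_c^0$ and $\nu<1$, eqs. (23) and (25) give

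$$
f=f_1+O(\lambda),
$$

uniformly in $N$, $t_b$ and $\theta$. The numerical constants are crude and serve only to establish this order.

Eq. (24) also has an exact consequence. In the metal and in the uniform $CDW_0$ one has $m=0$, since $w$ is even and $D^2$ has no off-diagonal block. Wherever one of these states minimizes $\mathcal F$ for a single chain, it is the absolute minimum of the coupled chains for every $\nu<0$. Transverse order can thus gain energy only in the region where the $\nu=0$ chain is already modulated.

*The transverse phase at $\nu<0$.* We next show that such a gain does occur. In contrast to the preceding results, this part rests on a Ginzburg-Landau expansion.

Put $h=\mu/2\pi T$ and measure energies in units of $2\pi T$. At $h_0=0.304$ one has $\varphi''=0$, $\varphi'\approx2.8$ and $\varphi^{(4)}\approx3.2\times10^2$. We take $|\xi|\gg1$, with $\xi<0$ given by eq. (13). We count $h-h_0$, $\eta^2$, $|\Delta|^2$ and squared gradients as $O(1/|\xi|)$, and $\alpha_0=\alpha(0)$ as $O(1/\xi^2)$.

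For identical chains, expand $\alpha(E)$ in eq. (14) and use the higher trace identities [11]. This gives the known sixth-order functional [15]. Elimination of $\Delta_s$ adds the term $\epsilon_x|\Delta'|^2$, so that the free energy density is $1/\pi$ times

$$
\alpha_0|\Delta|^2+\beta|\Delta|^4+(\beta+\epsilon_x)|\Delta'|^2+\gamma\left[|\Delta''|^2+8|\Delta|^2|\Delta'|^2+2{\rm Re}(\Delta^{*2}\Delta'^2)+2|\Delta|^6\right]. \tag{26}
$$

Here $\beta=\varphi''/8$ is negative for $h>h_0$, $\gamma=\varphi^{(4)}/384$, and $\epsilon_x=\varphi'^2/4|\xi|$.

A purely transverse wave does not couple to $\Delta_s$ at quadratic order. Its kernel is $\sum_lJ_l^2(Z)\,\alpha(lq_o/2)$, with $Z=4t_b\sin(q_yb/2)/q_o$ [1]. The moments $\sum l^2J_l^2=Z^2/2$ and $\sum l^4J_l^2=3Z^4/8+Z^2/2$ turn it into

$$
\alpha_0+(\beta+\epsilon_y)k^2+\tfrac32\gamma k^4,\qquad k^2=8t_b^2\sin^2\frac{q_yb}2,\quad\epsilon_y=\gamma\eta^2h_0^2 . \tag{27}
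$$

For $-\epsilon_x\le\beta<0$ the gradient terms of eq. (26) have a nonnegative sum. No state of identical chains then lies below the metal if $\alpha_0>\beta^2/8\gamma$. On the other hand, eq. (27) shows that the metal is unstable if $\beta+\epsilon_y<0$ and $\alpha_0<(\beta+\epsilon_y)^2/6\gamma$. The absolute minimum must therefore depend on $y$ in the window

$$
\frac{\beta^2}{8\gamma}<\alpha_0<\frac{(\beta+\epsilon_y)^2}{6\gamma},\qquad\frac{\epsilon_y}{1-\sqrt3/2}<-\beta\le\epsilon_x . \tag{28}
$$

The window is not empty when $\epsilon_y<(1-\sqrt3/2)\epsilon_x$, which includes $\eta=0$. The exact reduction thus cannot be extended to negative $\nu$.

The same expansion corrects the RPA diagram for $\nu<0$ and $\eta\ne0$. For $-\min(\epsilon_x,\epsilon_y)<\beta<0$ the metal is locally stable down to $\alpha_0=0$. Yet a uniform CDW has a negative free energy as soon as $\alpha_0<\beta^2/8\gamma$, so the transition is of first order. In particular, the point at which $CDW_0$, $CDW_x$ and $CDW_y$ meet in Ref. [1], namely $\alpha_0=0$ and $-\beta=\epsilon_x=\epsilon_y$, lies inside the ordered region.

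*Imperfect nesting.* The construction (15) did not use the relation $\mathcal T_-=-\mathcal T_+$. All our lower bounds therefore hold for arbitrary $t_b'$. For $\nu\le0$,

$$
f(T,H,\theta,t_b,t_b')\ge f_1(T,H), \tag{29}
$$

and for $0<\nu<1$ the left inequality of eq. (23) applies.

The orbital field can restore the condensation energy lost through $t_b'$, but for $\nu\le0$ it can never raise it above the single-chain value at the same $T$ and $H$. This includes the quantized phases and the magic angles of Refs. [1,3,4], with any number of coexisting waves.

Finally, since $\Gamma\ge0$, eq. (14) gives $\mathcal F\ge0$ whenever $\alpha(E)\ge0$ for all $E$. For $\nu\le0$, no CDW phase can therefore appear where the $\nu=0$ chain is stable in the RPA, even through a first-order transition.

## 4 Conclusion

The main result is the equivalence (15) between coupled chains and one longer chain. For electron-phonon coupling and perfect nesting it leads to eq. (18), which extends the phase diagram of Ref. [1] from the instability line to all temperatures and all configurations. The restriction to longitudinal modulations and the neglect of the orbital field are then exact. Within this model, any angular dependence of a phase boundary must come from imperfect nesting or from the SDW coupling.

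For $0<\nu<1$ we have shown that longitudinal states stable in one chain remain locally stable in the array, and that no single transverse harmonic improves on the single-chain minimum. General patterns can gain at most $O(\lambda)$. We have not proved that this last gain is exactly zero. For $\nu<0$ the Ginzburg-Landau expansion shows that it is not zero, and that the RPA line is partly replaced by a first-order transition.

All statements refer to mean-field theory with a linearized spectrum. Fluctuations, superconductivity and the SDW polarized perpendicular to the field are not included.

## References

[1] D. Zanchi, A. Bjeliš and G. Montambaux, Phys. Rev. B **53**, 1240 (1996).

[2] W. Dieterich and P. Fulde, Z. Phys. **265**, 239 (1973).

[3] A. Bjeliš, D. Zanchi and G. Montambaux, arXiv:cond-mat/9909303.

[4] A. G. Lebed, JETP Lett. **78**, 138 (2003); Phys. Rev. Lett. **103**, 046401 (2009).

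[5] A. G. Lebed and S. Wu, Phys. Rev. Lett. **99**, 026402 (2007).

[6] S. A. Brazovskii, I. E. Dzyaloshinskii and N. N. Kirova, Sov. Phys. JETP **54**, 1209 (1981).

[7] J. Mertsching and H. J. Fischbeck, Phys. Status Solidi B **103**, 783 (1981); A. I. Buzdin and V. V. Tugushev, Sov. Phys. JETP **58**, 428 (1983).

[8] P. D. Grigoriev and D. S. Lyubshin, Phys. Rev. B **72**, 195106 (2005).

[9] L. P. Gor'kov and A. G. Lebed, J. Phys. (Paris) Lett. **45**, L433 (1984).

[10] R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951); for matrix kernels, F. Gesztesy and K. A. Makarov, Integr. Equ. Oper. Theory **47**, 457 (2003).

[11] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[12] R. P. Boas, *Entire Functions* (Academic Press, 1954), Sec. 7.5.

[13] E. Korotyaev and D. Mokeev, *Inverse resonance scattering for massless Dirac operators on the real line*, arXiv:2009.07031, Theorem 2.1 and Corollary 2.5.

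[14] W. T. Reid, *Riccati Differential Equations* (Academic Press, 1972).

[15] A. I. Buzdin and H. Kachkachi, Phys. Lett. A **225**, 341 (1997).
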